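\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the spectral monodromy theorem\\[2pt]
for non-selfadjoint operators}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P_\eps=P+i\eps Q$ be a semiclassical operator with two degrees of freedom, where $P$ is selfadjoint and the principal symbols $p,q$ are real and in involution. Q.~S.~Phan proved that, for $h\ll\eps=\OO(h^\delta)$, the spectrum of $P_\eps$ is an asymptotic pseudo-lattice whose monodromy is the adjoint of the classical monodromy of $(p,q)$. The original proof rests on the spectral asymptotics of Hitrik, Sj\"ostrand and V\~u Ng\d{o}c and on a Birkhoff normal form. We give a short proof that uses neither. The eigenvalues are obtained, with their multiplicities and modulo $\OO(h^\infty)$, from WKB quasimodes and one commutator estimate in $L^2$. Analyticity of the symbols is not needed.

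\medskip\noindent
{\bf Keywords:} non-selfadjoint operator, integrable system, monodromy, quasimode, Diophantine torus
\end{abstract}

\section{Introduction}

\subsection{General framework}

The regular fibres of an integrable system form a bundle of tori, and Duistermaat's monodromy \cite{Duis} measures how their homology twists. When the system is quantized by commuting operators, this invariant can be read from the joint spectrum, as was observed by Cushman and Duistermaat \cite{CD} and proved in general by V\~u Ng\d{o}c \cite{VN99}.

Phan \cite{Phan} showed that it can also be read from the spectrum of the single operator $P_\eps=P+i\eps Q$, when only the principal symbols $p,q$ commute. The theorem has three parts. In rectangles of size $h^\delta\times\eps h^\delta$ attached to Diophantine tori, the spectrum is a deformed lattice; these pieces form an \emph{asymptotic pseudo-lattice}. Every asymptotic pseudo-lattice has a monodromy, with values in $GL(2,\Z)$. For $P_\eps$, this monodromy is the adjoint of the classical one. We prove all three parts, and collect them in Theorem~\ref{main}.

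\subsection{The earlier proof}

Nearly all the difficulty lies in the first part. In \cite{Phan} it is deduced from the theorem of Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV}, which covers general analytic perturbations. That theorem is proved with global exponential weights, complex canonical transformations, a quantum Birkhoff normal form and a global Grushin problem. A second normal form is then built in \cite{Phan} to identify the principal symbol. The later papers \cite{Phan2,Phan3} define the monodromy for larger classes of operators, which we do not treat; in particular \cite{Phan3} drops the condition $\{p,q\}=0$, starting again from \cite{HSV}. We know of no earlier proof that avoids \cite{HSV}.

\subsection{The present proof}

When $\{p,q\}=0$, the operator $P_\eps$ is close enough to a normal operator to be studied directly in $L^2$. For symmetric $A$ and $B$ one has the classical identity
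\begin{equation}\label{ident}
\|(A+iB)v\|^2=\|Av\|^2+\|Bv\|^2+i\langle[A,B]v,v\rangle .
\end{equation}
It is used in \cite{Phan} for the preliminary case of normal operators, where $[A,B]=0$. We apply it to $P_\eps$ itself. The commutator is then $\OO(\eps h^2)$, which is small compared with $\eps^2$. So an approximate eigenfunction concentrates near a single torus, where it is detected by a family of WKB quasimodes (Lemmas~\ref{quasi} and~\ref{apriori}). This is enough to locate and count the eigenvalues.

Several ideas are borrowed. Quasimodes on Diophantine tori go back to Colin de Verdi\`ere \cite{CdV} (see also \cite{Popov}), and we compute ours by the Rayleigh--Schr\"odinger recursion. Passing from a quasimode to an eigenvalue by the maximum principle is familiar from the theory of resonances \cite{TZ}. Section~\ref{sec3} is a condensed form of the comparison of lattice charts in \cite{VN99,Phan}; see also \cite{DHV}. The results we quote are the pseudodifferential calculus with the sharp G\aa rding inequality \cite{DS,Zw}, Borel's lemma, and the existence of action-angle coordinates and of their quantization (Proposition~\ref{fio}).

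\section{Spectral Asymptotics}

\subsection{Assumptions}

Let $X$ be $\R^2$ or a compact surface with a smooth positive density. On $\R^2$, let $P,Q$ be the $h$-Weyl quantizations of symbols in $S(m)$, for an order function $m\ge1$. On a compact surface, let $P,Q$ be semiclassical differential operators of order at most $n$, and put $m=\langle\xi\rangle^n$. All symbols are classical, that is, they have expansions in powers of $h$. We write $\Psi(m)$ for the corresponding class of operators, $\|\cdot\|$ for the norm of $L^2(X)$, and $\|\cdot\|_m$ for the norm of the semiclassical Sobolev space $H(m)$. We assume:
\begin{itemize}
\item[(A1)] $P$ is formally selfadjoint, the principal symbols $p,q$ are real, and $|p|\ge m/C$ outside a compact set.
\item[(A2)] $\{p,q\}=0$, and $\Phi=(p,q):T^*X\to\R^2$ is proper with connected fibres $\Lambda_a=\Phi^{-1}(a)$.
\end{itemize}
Fix $0<\delta<1$ and $C_0>0$. All estimates are for small $h$, uniformly in
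\begin{equation}\label{regime}
h\le\eps\le C_0h^\delta .
\end{equation}
Since $\Phi$ is proper and $|\Phi|\le Cm$, we have $m\to\infty$ at infinity. By ellipticity, $P$ is then selfadjoint on $H(m)$ with compact resolvent, and $Q,Q^*$ are $P$-bounded uniformly in $h$. Hence $P_\eps=P+i\eps Q$ has compact resolvent, its adjoint is $P-i\eps Q^*$ on $H(m)$, and for bounded $z$,
\begin{equation}\label{elliptic}
\|v\|_m\le C\big(\|(P_\eps-z)^*v\|+\|v\|\big).
\end{equation}

Let $U$ be an open set of regular values in the image of $\Phi$. By the action-angle theorem \cite{Duis}, $U$ is covered by discs $B$ over which there are symplectic coordinates
\[
\kappa=(x,\xi):\Phi^{-1}(B)\to\T^2\times D,\qquad \T^2=(\R/2\pi\Z)^2,
\]
with $\Phi=\varphi(\xi)$ for a diffeomorphism $\varphi=(\varphi_1,\varphi_2):D\to B$. After adding constants to $\xi$, the inverse $I=\varphi^{-1}$ is given by
\begin{equation}\label{action}
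I_j(a)=\frac1{2\pi}\oint_{\gamma_j(a)}\theta,\qquad j=1,2.
\end{equation}
Here $\theta$ is the Liouville form of $T^*X$, and $\gamma_j(a)\subset\Lambda_a$ is the cycle described by the angle $x_j$. Put $\xi_a=I(a)$ and $\omega(a)=\nabla\varphi_1(\xi_a)\ne0$. We call $a$ a \emph{good value} if, for some $c,\tau>0$,
\begin{equation}\label{dioph}
|\omega(a)\cdot l|\ge c|l|^{-\tau}\qquad\text{for all } l\in\Z^2\setminus\{0\}.
\end{equation}
The last assumption is:
\begin{itemize}
\item[(A3)] The rotation number $a\mapsto[\omega_1(a):\omega_2(a)]$ has nonzero differential almost everywhere.
\end{itemize}
Almost every direction satisfies \eqref{dioph}, and a submersion pulls null sets back to null sets. So (A3) implies that almost every $a\in U$ is good, and this is its only use.

\begin{rema}
The hypotheses of \cite{Phan} imply (A1)--(A3). There the symbols are analytic and the rotation number is nonconstant along each family of tori in an energy surface, which gives (A3). The good values of \cite{Phan} satisfy \eqref{dioph}. The further conditions imposed there on the singular fibres are not needed here.
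\end{rema}

We use the standard quantization of $\kappa$.

\begin{prop}\label{fio}
Let $B_0\subset B$ be compact. There is a uniformly bounded, compactly microlocalized Fourier integral operator $T:L^2(\T^2)\to L^2(X)$, associated with $\kappa^{-1}$, with the following properties.
\begin{itemize}
\item[(a)] $T^*T=1$ microlocally near $\T^2\times I(B_0)$, and $TT^*=1$ microlocally near $\Phi^{-1}(B_0)$.
\item[(b)] If $A$ and $A'$ are classical pseudodifferential operators on $X$ and $\T^2$, then $T^*AT$ and $TA'T^*$ are classical and compactly microlocalized. Near the sets in {\rm(a)}, their principal symbols are those of $A$ and $A'$ transported by $\kappa$.
\end{itemize}
\end{prop}

See \cite[Theorem 2.4]{HS} for analytic $\kappa$, and \cite{CdV,Popov,VN04} for the smooth setting. Usually $T$ is defined on Floquet periodic functions. By \eqref{action}, $\kappa$ preserves the actions of closed loops, so the Floquet exponent reduces to an $h$-independent Maslov term $\sigma\in\frac14\Z^2$. Multiplication by $e^{i\sigma\cdot x}$ removes it and changes no principal symbol.

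\subsection{Eigenvalues in a good rectangle}

Let $\chi(u)=u_1+i\eps u_2$ for $u\in\R^2$. Fix a good value $a\in B$, a closed disc $D_a\subset D$ centred at $\xi_a$, and an operator $T$ with $a\in B_0$.

\begin{theo}\label{spec}
Assume {\rm(A1)} and {\rm(A2)}. There is a function $r\in C_c^\infty(\R^4;\R^2)$ such that, with
\[
G(\xi)=\varphi(\xi)+h\,r(\xi-\xi_a,\eps,h),\qquad
\lambda_k=\chi(G(hk))\quad(k\in\Z^2,\ hk\in D_a),
\]
the following holds for all $C_1>0$ and $N\ge7$, when $h$ is small enough. The discs $\{|z-\lambda_k|<h^N\}$ that meet the rectangle
\[
R=\chi\big(a+[-C_1h^\delta,C_1h^\delta]^2\big)
\]
are disjoint. Each contains exactly one eigenvalue of $P_\eps$, which is algebraically simple, and $P_\eps$ has no other spectrum in $R$.
\end{theo}

Decreasing $\delta$ enlarges both $R$ and the range \eqref{regime}, so in the proof we assume $\delta\le1/2$. Let $R'$ be the rectangle with $2C_1$ in place of $C_1$, and put
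\[
K=\{k\in\Z^2:|hk-\xi_a|\le h^{\delta/2}\},\qquad
t_k=(hk-\xi_a,\eps,h),\qquad e_k=(2\pi)^{-1}e^{ik\cdot x}.
\]
Then $\#K\le Ch^{-2}$, and $t_k=\OO(h^{\delta/2})$ for $k\in K$.

\subsection{Construction of quasimodes}

\begin{lemm}\label{quasi}
There are $r\in C_c^\infty(\R^4;\R^2)$ and functions $b_\nu\in C^\infty(\T^2)$, $\nu\in\mathbb N^4$, with $b_0=e^{ig}$ and $g$ real, such that for each $J\ge1$ the functions
\[
w_k=T\Big(\sum_{|\nu|<J}t_k^\nu\, b_\nu\, e_k\Big)
\]
satisfy $\|w_k\|=1+o(1)$ and $\|(P_\eps-\lambda_k)w_k\|=\OO(h^{J\delta/2})$, uniformly in $k\in K$.
\end{lemm}

\begin{proof}
Write $T^*P_\eps T=\Op(s)+\OO(h^\infty)$ in the Weyl quantization of $\T^2$, with $s=s_P+i\eps s_Q$. By Borel's lemma we may take $s_P,s_Q$ smooth in $(x,\xi,h)$ and compactly supported. We may take $s_P$ real, since $T^*PT$ is selfadjoint. Let $\hat s(j,\xi)$ be the Fourier coefficients of $s$ in $x$. For $t=(\xi-\xi_a,\eps,h)$ near $0\in\R^4$, define $A_t$ on $C^\infty(\T^2)$ by
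\[
A_te^{il\cdot x}=\sum_{j\in\Z^2}\hat s\big(j,\ \xi+hl+\tfrac12hj\big)\,e^{i(l+j)\cdot x}.
\]
For $\xi=0$ this formula is the definition of $\Op(s)$, and therefore
\begin{equation}\label{shift}
\Op(s)(b\,e_k)=(A_{t_k}b)\,e_k .
\end{equation}
The operator $A_t$ is symmetric when $\eps=0$. For smooth $b$, the map $t\mapsto A_tb$ is smooth with values in $C^\infty(\T^2)$, by the rapid decay of Fourier coefficients. At $h=0$, $A_t$ is the scalar $\chi(\varphi(\xi))$. Hence
\[
A_t=\chi(\varphi(\xi))+hL_t,\qquad L_0=\omega(a)\cdot D_x+p_1(x),
\]
where $L_t$ is smooth in $t$ in the same sense, $D_x=-i\partial_x$, and $p_1=\partial_hs_P(\cdot,\xi_a)|_{h=0}$ is real.

We solve $L_tb=\mu b$ in formal power series $b=\sum t^\nu b_\nu$, $\mu=\sum t^\nu\mu_\nu$. By \eqref{dioph} and Fourier series, $\omega(a)\cdot\partial_x$ maps $C^\infty(\T^2)$ onto the smooth functions of mean zero. Let $\mu_0$ be the mean of $p_1$, take a real solution of $\omega(a)\cdot\partial_xg=\mu_0-p_1$, and put $b_0=e^{ig}$. Then
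\[
(L_0-\mu_0)(b_0c)=b_0\,\omega(a)\cdot D_xc .
\]
In particular $L_0b_0=\mu_0b_0$. For $\nu\neq0$, write $b_\nu=b_0c_\nu$. The equation at order $t^\nu$ is
\[
\omega(a)\cdot D_xc_\nu=\mu_\nu+F_\nu ,
\]
where the smooth function $F_\nu$ depends only on terms of lower degree. Choose the constant $\mu_\nu$ so that the right side has mean zero, and solve for $c_\nu$.

In the identity of formal series $\mu\langle b,b\rangle=\langle L_tb,b\rangle$, both brackets are real at $\eps=0$, and $\langle b,b\rangle$ has nonzero constant term. So $\mu$ is real at $\eps=0$, that is, $\mu=r_1+i\eps r_2$ with real series $r_1,r_2$. Borel's lemma gives $r\in C_c^\infty(\R^4;\R^2)$ with Taylor series $(r_1,r_2)$. For $b^J=\sum_{|\nu|<J}t^\nu b_\nu$, Taylor's formula now gives
\[
\big(A_t-\chi(G(\xi))\big)b^J=\OO(|t|^J)\quad\text{in }L^2(\T^2).
\]
Take $t=t_k$. The functions $b^Je_k$ are microlocalized on $\T^2\times\{\xi_a\}$, uniformly in $k\in K$. By Proposition~\ref{fio}(a), $P_\eps w_k=TT^*P_\eps w_k+\OO(h^\infty)$ and $\|w_k\|=\|b^Je_k\|+\OO(h^\infty)=1+o(1)$. The lemma follows from \eqref{shift}.
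\end{proof}

\subsection{An a priori estimate}

\begin{lemm}\label{apriori}
Fix $J\geq1$. For all $z\in R'$ and $v\in H(m)$,
\[
\|v\|\le Ch^{-2}\Big(\|(P_\eps-z)^*v\|+\max_{k\in K}|\langle v,w_k\rangle|\Big).
\]
\end{lemm}

\begin{proof}
By density we may assume $v\in C_c^\infty(X)$. Put $z=\chi(u)$, $\rho=\|(P_\eps-z)^*v\|$ and $Q_0=(Q+Q^*)/2$. Since $q$ is real and $\{p,q\}=0$, we have $Q^*-Q_0\in h\Psi(m)$ and $[P,Q_0]\in h^2\Psi(m^2)$. So \eqref{ident}, with $A=P-u_1$ and $B=-\eps(Q_0-u_2)$, gives
\[
\|(P-u_1)v\|^2+\eps^2\|(Q_0-u_2)v\|^2\le2\rho^2+C\eps h^2\|v\|_m^2 .
\]
Divide by $\eps^2$. Using $h\le\eps\le1$, $u=a+\OO(h^\delta)$, $h\le h^{2\delta}$ and \eqref{elliptic}, we obtain
\begin{equation}\label{energy}
\|(P-a_1)v\|^2+\|(Q_0-a_2)v\|^2+h\|v\|_m^2\le C\big(h^{-2}\rho^2+h^{2\delta}\|v\|^2\big).
\end{equation}

Let $V=Te^{ig}$, and consider
\[
S_0=1-VV^*,\qquad S_1=V|hD_x-\xi_a|^2V^* .
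\]
By Proposition~\ref{fio}, these are symmetric pseudodifferential operators with bounded principal symbols, equal near $\Lambda_a$ to $0$ and $|\xi-\xi_a|^2$. Outside any neighbourhood of $\Lambda_a$, $|\Phi-a|$ is bounded below, because $\Phi$ is proper. So both symbols are $\OO(|\Phi-a|^2)$ on all of $T^*X$. The sharp G\aa rding inequality states that $\langle Av,v\rangle\ge-Ch\|v\|_m^2$ for a symmetric $A\in\Psi(m^2)$ with nonnegative principal symbol. Applied to $C(P-a_1)^2+C(Q_0-a_2)^2-S_j$, it bounds $\langle S_jv,v\rangle$ from above by a constant times the left side of \eqref{energy}. By Parseval's formula and the definition of $K$,
\begin{align*}
\|v\|^2-\sum_{k\in K}|\langle v,Ve_k\rangle|^2
&=\langle S_0v,v\rangle+\sum_{k\notin K}|\langle V^*v,e_k\rangle|^2\\
&\le\langle S_0v,v\rangle+h^{-\delta}\langle S_1v,v\rangle
\ \le\ C\big(h^{-3}\rho^2+h^{\delta}\|v\|^2\big).
\end{align*}
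Finally,
\[
\langle v,w_k-Ve_k\rangle=\sum_{0<|\nu|<J}t_k^\nu\,\langle\overline{b_\nu}\,T^*v,e_k\rangle ,
\]
and by Bessel's inequality this has norm $\OO(h^{\delta/2})\|v\|$ in $\ell^2(K)$. Absorbing the small multiples of $\|v\|^2$, we get $\|v\|^2\le Ch^{-3}\rho^2+C\sum_{k\in K}|\langle v,w_k\rangle|^2$. Since $\#K\le Ch^{-2}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{spec}}

For small $h$, the map $G$ is uniformly bi-Lipschitz on $D_a$, and $G(\xi_a)=a+\OO(h)$. Consequently
\begin{equation}\label{gap}
|\lambda_k-\lambda_l|\ge c\,\eps h\ge ch^2\qquad(k\ne l),
\end{equation}
so the discs are disjoint. If the disc $\Delta$ centred at $\lambda_k$ meets $R$, then $\overline\Delta\subset R'$. Hence $hk=\xi_a+\OO(h^\delta)$, and $k\in K$.

Choose $J$ with $J\delta/2\ge N+3$. Pairing $(P_\eps-z)^*v$ with $w_l$ and using Lemma~\ref{quasi} gives
\begin{equation}\label{pair}
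|z-\lambda_l|\,|\langle v,w_l\rangle|\le C\big(\|(P_\eps-z)^*v\|+h^{N+3}\|v\|\big),\qquad l\in K.
\end{equation}

\emph{No spectrum outside the discs.} Let $z\in R'$ satisfy $|z-\lambda_l|\ge h^N$ for all $l\in K$. Lemma~\ref{apriori} and \eqref{pair} give $\|v\|\le Ch^{-N-2}\|(P_\eps-z)^*v\|+Ch\|v\|$. As $P_\eps$ has compact resolvent, $z$ is not in its spectrum, and
\begin{equation}\label{res}
\|(P_\eps-z)^{-1}\|\le Ch^{-N-2}.
\end{equation}
By \eqref{gap}, this applies on $\partial\Delta$.

\emph{At least one eigenvalue in $\Delta$.} Otherwise the maximum principle extends \eqref{res} to $z=\lambda_k$. Then $\|w_k\|\le Ch^{-N-2}h^{N+3}$, which contradicts $\|w_k\|=1+o(1)$.

\emph{At most one, counting multiplicity.} Let $\Pi$ be the Riesz projector of $P_\eps$ for $\Delta$. By \eqref{res},
\[
(P_\eps-\lambda_k)\Pi=\frac1{2\pi i}\oint_{\partial\Delta}(z-\lambda_k)(z-P_\eps)^{-1}\,dz=\OO(h^{N-2}).
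\]
So every $v$ in the range of $\Pi^*$ satisfies $\|(P_\eps-\lambda_k)^*v\|\le Ch^{N-2}\|v\|$. By \eqref{pair} and \eqref{gap}, $|\langle v,w_l\rangle|\le Ch^{N-4}\|v\|$ for $l\in K\setminus\{k\}$. If also $\langle v,w_k\rangle=0$, then Lemma~\ref{apriori} gives $\|v\|\le Ch^{N-6}\|v\|$, so $v=0$. Thus $\Pi^*$, and hence $\Pi$, has rank at most one. \qed

\begin{rema}
The estimates are uniform when $a$ varies in $B_0$ with fixed constants in \eqref{dioph}. Indeed, each $b_\nu$ and $\mu_\nu$ then stays bounded, so the same cutoffs can be used in Borel's lemma.
\end{rema}

\section{Linear Spectral Monodromy}\label{sec3}

From now on, limits are taken in the range \eqref{regime} with $h\to0$ and $h/\eps\to0$.

\subsection{Asymptotic pseudo-lattices}

Let $\Sigma=\Sigma(\eps,h)$ be a discrete subset of $U(\eps)=\chi(U)$, and put $\widetilde\Sigma=\chi^{-1}(\Sigma)$.

\begin{defi}[after \cite{Phan}]\label{def}
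A \emph{micro-chart} at $a\in U$ consists of a rectangle $\widetilde R$ centred at $a$, with sides comparable to $h^\delta$, and a diffeomorphism $f=f(\cdot\,;\eps,h)$ defined near $a$. We require that $f$ have a $C^\infty$ asymptotic expansion in powers of $\eps$ and $h/\eps$, and that
\begin{itemize}
\item[(i)] $f(u)\in h\Z^2+\OO(h^\infty)$ for $u\in\widetilde\Sigma\cap\widetilde R$;
\item[(ii)] each $u\in\widetilde R$ with $f(u)\in h\Z^2$ is within $\OO(h^\infty)$ of $\widetilde\Sigma$.
\end{itemize}
A \emph{pseudo-chart} on a disc $B\subset U$ is a diffeomorphism $f_0$ from $B$ into $\R^2$, independent of $\eps$ and $h$, which is the leading term of a micro-chart at almost every $a\in B$. We call $\Sigma$ an \emph{asymptotic pseudo-lattice} if $U$ is covered by discs carrying pseudo-charts.
\end{defi}

\begin{rema}
Our $f$ is the map $\widetilde f$ of \cite{Phan}. Condition (ii) is not displayed in the definition given there, but it is used in the proofs, and without it the empty set would qualify. The centres $a$ are taken there from sets whose complements have arbitrarily small measure. The union of these sets has full measure, and conversely one set of full measure can serve for all of them.
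\end{rema}

\begin{prop}\label{lattice}
Under {\rm(A1)--(A3)}, $\sigma(P_\eps)\cap U(\eps)$ is an asymptotic pseudo-lattice, and the action maps \eqref{action} are pseudo-charts.
\end{prop}

\begin{proof}
Almost every $a\in B$ is good. For such $a$, take $\widetilde R=\chi^{-1}(R)$ and $f=G^{-1}$ from Theorem~\ref{spec}. By the inverse function theorem, $f$ is smooth in $(u,\eps,h)$ near $(a,0,0)$, and $f=I$ at $h=0$. Since $h=\eps\cdot(h/\eps)$, Taylor's formula gives the required expansion, with $f=I+\OO(h)$. The map $\chi^{-1}$ multiplies distances by at most $h^{-1}$ and $N$ is arbitrary, so Theorem~\ref{spec} gives (i) and (ii).
\end{proof}

\subsection{Transition functions}

\begin{theo}\label{trans}
Let $f_{\alpha,0}$ and $f_{\beta,0}$ be pseudo-charts of an asymptotic pseudo-lattice on overlapping discs $B_\alpha$ and $B_\beta$. There is a unique $M_{\alpha\beta}\in GL(2,\Z)$ such that $df_{\alpha,0}=M_{\alpha\beta}\,df_{\beta,0}$ on $B_\alpha\cap B_\beta$.
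\end{theo}

\begin{proof}
Let $\mathcal L(a)$ be the set of limits of $(u-u')/h$ along sequences of parameters, where $u,u'\in\widetilde\Sigma$ are both $a+\OO(h)$. This set depends only on $\Sigma$. We claim that, for any micro-chart $f$ at $a$ with leading term $f_0$,
\begin{equation}\label{tangent}
df_0(a)\,\mathcal L(a)=\Z^2 .
\end{equation}
Points $u,u'=a+\OO(h)$ lie in $\widetilde R$, where $df=df_0(a)+o(1)$. Hence
\[
f(u)-f(u')=df_0(a)(u-u')+o(h),
\]
and (i) gives the inclusion $\subset$. Conversely, fix $l\in\Z^2$ and choose $k\in\Z^2$ with $|hk-f(a)|\le h$. By the inverse function theorem, $h(k+l)$ and $hk$ have preimages $a+\OO(h)$. By (ii), there are points $u,u'\in\widetilde\Sigma$ within $\OO(h^\infty)$ of these preimages. Then $df_0(a)(u-u')/h\to l$, which proves \eqref{tangent}.

By \eqref{tangent}, the matrix $df_{\alpha,0}(a)\,df_{\beta,0}(a)^{-1}$ maps $\Z^2$ onto itself for almost every $a\in B_\alpha\cap B_\beta$. It is continuous in $a$, the set $GL(2,\Z)$ is closed and discrete, and $B_\alpha\cap B_\beta$ is connected. So it is a constant element of $GL(2,\Z)$.
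\end{proof}

\subsection{The monodromy class}

By uniqueness, the matrices $M_{\alpha\beta}$ of a covering by pseudo-charts form a \v Cech cocycle. Two such coverings give cohomologous cocycles, because Theorem~\ref{trans} applies to their union. The class therefore depends only on $\Sigma$. We identify $U(\eps)$ with $U$ by $\chi$.

\begin{defi}
The class of $\{M_{\alpha\beta}\}$ in $\check H^1(U,GL(2,\Z))$ is the \emph{monodromy} of $\Sigma$. For $\Sigma=\sigma(P_\eps)\cap U(\eps)$ it is called the \emph{spectral monodromy} and written $[\mathcal M_{sp}]$.
\end{defi}

\section{Comparison with the Classical Monodromy}

The classical monodromy $[\mathcal M_{cl}]\in\check H^1(U,GL(2,\Z))$ is the class of the bundle over $U$ with fibres $H_1(\Lambda_a,\Z)$ \cite{Duis}. Over an action-angle disc $B_\alpha$, this bundle is trivialized by the cycles $\gamma_{\alpha,1},\gamma_{\alpha,2}$ of \eqref{action}. Its cocycle consists of the matrices that convert the coordinates of a homology class from one such basis to another.

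\begin{theo}[Phan \cite{Phan}]\label{main}
Assume {\rm(A1)--(A3)} and $h\ll\eps=\OO(h^\delta)$. Then the spectrum of $P_\eps=P+i\eps Q$ in $U(\eps)$ is an asymptotic pseudo-lattice, its monodromy is well defined, and
\[
[\mathcal M_{sp}]={}^t[\mathcal M_{cl}]^{-1}.
\]
The holonomy representations of $\pi_1(U)$ thus satisfy $\mu^{sp}={}^t(\mu^{cl})^{-1}$, up to conjugation.
\end{theo}

\begin{proof}
The first two assertions are Proposition~\ref{lattice} and Theorem~\ref{trans}. They also allow us to compute $[\mathcal M_{sp}]$ with the pseudo-charts $I_\alpha$. On $B_\alpha\cap B_\beta$ we have $\gamma_{\alpha,i}=\sum_jM_{ij}\gamma_{\beta,j}$ in homology, for a constant $M\in GL(2,\Z)$. The form $\theta$ is closed on the Lagrangian tori $\Lambda_a$, so \eqref{action} gives $I_\alpha=MI_\beta$. The spectral cocycle is therefore $M$.

If a homology class has coordinates $n_\alpha$ and $n_\beta$ in the two bases, then $n_\beta={}^tMn_\alpha$, that is, $n_\alpha={}^tM^{-1}n_\beta$. The classical cocycle is therefore ${}^tM^{-1}$. Since $M\mapsto{}^tM^{-1}$ is a group homomorphism, multiplying transition matrices along a loop gives the last assertion.
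\end{proof}

\end{document}
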